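# Rectification in the weak relaxation limit of the Boltzmann equation: completeness of the symmetry criterion and a 3/2 law for the current

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider particles in a periodic potential under an ac force of zero mean, described by the Boltzmann equation with relaxation rate $\nu$. Two symmetries are known to forbid a dc current in the limit $\nu\to0$. We prove the converse for all potentials and forces with finitely many harmonics: if both symmetries are broken, the limiting current is nonzero for almost all amplitudes and temperatures. Neither smallness nor ergodicity is assumed. For a weak potential of amplitude $\epsilon$ we also find the leading term of the current, uniformly in $\nu$. It is of order $\epsilon^{3/2}$ when $\nu\lesssim\epsilon^{1/2}$.

---

Directed currents produced by forces of zero mean have been studied in systems ranging from molecular motors to cold atoms in optical lattices [1,2]. The basic model is a particle of unit mass obeying

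$$\ddot x=-U'(x)+E(t). \tag{1}$$

Throughout, $U$ and $E$ are smooth, nonconstant, $2\pi$-periodic and of zero mean. The unit of time is chosen so that $2\pi$ is the least period of $E$. Angular brackets denote averages over periodic variables. We define $A$ and $B$ by $\dot A=E$, $\dot B=A$ and $\langle A\rangle=\langle B\rangle=0$.

Flach, Yevtushenko and Zolotaryuk [3] identified two symmetries of (1) that reverse the velocity. Call a function *even* if it is symmetric about some point, and call $E$ *antiperiodic* if $E(t+\pi)=-E(t)$. The symmetry $\hat S_a$ (reflection of $x$ with $t\to t+\pi$) holds if $U$ is even and $E$ is antiperiodic. The symmetry $\hat S_b$ (time reversal) holds if $E$ is even.

Yevtushenko, Flach, Zolotaryuk and Ovchinnikov [4] carried this analysis over to the Boltzmann equation

$$\mathcal Lf\equiv\partial_tf+p\,\partial_xf+(E-U')\partial_pf=-\nu(f-F),\qquad F=\frac{e^{-\beta H_0}}{Z},\quad H_0=\frac{p^2}2+U. \tag{2}$$

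Their computations with two harmonics indicate that, as $\nu\to0$, the current disappears under either symmetry. When both are broken it survives, and it is far larger than at strong relaxation.

Later work on the dissipationless case produced a description by ballistic channels [5], a sum rule for the velocity of a chaotic layer [6], and perturbative formulas for slow and fast driving [7]. A formal expansion for fast particles under a still faster biharmonic drive appears already in [3]. As far as we know, it has not been proved that breaking both symmetries is sufficient for a current. This cannot be taken for granted. Overdamped ratchets have further, hidden symmetries [1,8], and in an integrable single-band model the limiting current vanishes for every drive [5]. The difficulty is the mixed phase space of (1), which prevents an expansion of long-time averages in powers of the amplitudes.

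Here we prove sufficiency and determine how the current grows as $\nu$ decreases. Let $X_s$ denote a function $X(x,p,t)$ evaluated after a time $s$ along the flow of (1). The flow preserves $d\mu=dx\,dp\,dt/4\pi^2$, and we normalize $\int F\,d\mu=1$. The attractor of (2) is $f=\nu\int_0^\infty e^{-\nu s}F_{-s}\,ds$, so the dc current is

$$j(\nu)=\int pf\,d\mu=\nu\int_0^\infty e^{-\nu s}J(s)\,ds,\qquad J(s)=\int Fp_s\,d\mu. \tag{3}$$

We say that $(U,E)$ *rectifies* if $j_0=\lim_{\nu\to0}j(\nu)$ is nonzero for all $\beta$ outside a discrete subset of $(0,\infty)$.

**Theorem 1.** *The limit $j_0$ exists, and it vanishes if $\hat S_a$ or $\hat S_b$ holds. Conversely:*

*(a) If $\langle AE^2\rangle\ne0$, then $(U,E)$ rectifies.*

*(b) If $E$ is real analytic and neither even nor antiperiodic, then $(\epsilon U,\lambda E)$ rectifies for all amplitudes $(\epsilon,\lambda)$ outside the zero set of a nonzero polynomial.*

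*(c) The conclusion of (b) holds whenever $U$ and $E$ have finitely many harmonics and both $\hat S_a$ and $\hat S_b$ are broken.*

For the drive $E=E_1\cos t+E_2\cos(2t+\alpha)$ of [3,4] one has $\langle AE^2\rangle=-\frac38E_1^2E_2\sin\alpha$. If this vanishes, $E$ is even. Hence this drive rectifies in any potential, at any amplitude, if and only if $E_1E_2\sin\alpha\neq0$.

To state the second result, consider $(\epsilon U,\lambda E)$ in the moving frame $y=x-\lambda B$, $v=p-\lambda A$. The Hamiltonian becomes $v^2/2+\epsilon\,\mathcal U$, where

$$\mathcal U=U(y+\lambda B(t))=\sum_{k\ne0,\,m}U_kc_m(k\lambda)e^{i(ky-mt)},\qquad c_m(\lambda)=\langle e^{i(\lambda B+mt)}\rangle. \tag{4}$$

The waves that travel with a rational velocity $r$ add up to the potential

$$W_r(\xi)=\sum_{k:\,kr\in\mathbb Z}U_kc_{kr}(k\lambda)e^{ik\xi},\qquad \xi=y-rt. \tag{5}$$

For the pendulum with Hamiltonian $\eta^2/2+W(\xi)$ and time $\tau$, define

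$$\Gamma_W(\sigma)=\frac\sigma2\int_0^\infty d\tau\,e^{-\sigma\tau}\int(\eta_\tau-\eta)^2\,\frac{d\xi\,d\eta}{2\pi}, \tag{6}$$

with $\Gamma_W(0)$ the limit as $\sigma\to0$. Finally, put $M(p)=\sqrt{\beta/2\pi}\,e^{-\beta p^2/2}$ and $G(v)=\langle M(v+\lambda A)\rangle$.

**Theorem 2.** *Fix $U,E,\lambda,\beta$. As $\epsilon\downarrow0$, uniformly in $0\le\nu<\infty$,*

$$j(\nu)=-\epsilon^{3/2}\sum_{r\in\mathbb Q}G'(r)\,\Gamma_{W_r}\!\left(\nu/\sqrt\epsilon\right)+o(\epsilon^{3/2}). \tag{7}$$

For a single wave, this scaling is familiar from particle trapping in plasmas [9]. Theorem 2 establishes it for a nonintegrable system with infinitely many resonances, down to $\nu=0$.

We begin with the tool that controls infinite times, the small twist theorem [10]. Consider an embedding

$$\theta_1=\theta+a+\delta(w+\varphi_1),\qquad w_1=w+\delta\varphi_2$$

of an annulus of unit width, such that every noncontractible closed curve meets its image. The theorem gives a noncontractible invariant curve if $\varphi_1,\varphi_2$ are small in a fixed $C^n$ norm. The threshold is independent of $a\in\mathbb R$ and $\delta\in(0,1)$.

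**Lemma 1.** *For each period $T$ there are $\ell$ and $c>0$ with the following property. Let $\Omega\in\mathbb R$ and $0<\delta\le c$. Let $Q(\theta,w,t)$ be smooth, with periods $2\pi$ in $\theta$ and $T$ in $t$, and with $(\theta,w)$-derivatives up to order $\ell$ bounded by $c$ on $|w|\le4$. Then each orbit of the Hamiltonian $\Omega w+\delta(w^2/2+Q)$ that meets $|w|\le1$ stays in $|w|<4$ for all past and future times.*

Indeed, the period map has the form above, with twist $\delta T$ and $\varphi_i=O(c)$. It is exact symplectic, so it has the intersection property. Invariant curves in $2\le\pm w\le3$ enclose the orbit at multiples of the period, and $w$ changes by less than 1 in between.

We first apply this to fast particles, at arbitrary amplitudes. Invariant tori at large momentum are well known [11], but we need their velocity to all orders. An invariant surface $p(x,t)$ satisfies $\partial_tp+p\,\partial_xp=E-U'$. Write $p=P+u(x,P,t)$, where $P=I+A(t)$, $I$ is constant and $\langle u\rangle_x=0$. Then

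$$\mathcal Du+P\partial_xu+u\,\partial_xu=-U',\qquad \mathcal D=\partial_t+E\partial_P. \tag{8}$$

This equation has a unique formal solution $u=\sum_{l\ge1}u_lP^{-l}$:

$$u_1=-U,\qquad \partial_xu_{l+1}=-\partial_tu_l+(l-1)Eu_{l-1}-\tfrac12\partial_x\sum_{i+j=l}u_iu_j. \tag{9}$$

Each step is solvable because the right side has zero mean in $x$. Set

$$\Omega(I)=I+\tfrac12\partial_I\langle u(x,I+A(t),t)^2\rangle_{x,t}. \tag{10}$$

Truncate $u$ at $l=n$, and let $S$ be its zero-mean primitive in $x$. For large $|I|$, the generating function $xP+S$ defines canonical variables $(\theta,I)$ with Hamiltonian $\frac12(P+u)^2+U+\mathcal DS$. By (9), its $x$-derivative is $O(|I|^{-n})$. Its $x$-average is $\frac12P^2+\frac12\langle u^2\rangle_x$. A shift of $\theta$ by a function $B(t)+O(|I|^{-3})$ of $(I,t)$ removes the time dependence of this average. We obtain $h(I)+O(|I|^{-n})$, with the same bound for derivatives of the remainder. Here $h'$ is the truncated $\Omega$, and $h''=1+O(I^{-4})$.

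Lemma 1 now applies with $I=I_0+\delta w$ and $\delta=|I_0|^{-n/3}$. For large initial values $|I_0|$ it gives, at all times,

$$|I-I_0|\le4|I_0|^{-n/3},\qquad \dot\theta=h'(I_0)+O(|I_0|^{-n/3}). \tag{11}$$

In particular, $|p_s|\le|p|+\text{const}$ on every orbit, so the phase space is a union of invariant sets of finite measure. By Birkhoff's theorem, the forward and backward time averages of $p$ exist and have a common value $\bar v$ almost everywhere. Dominated convergence in (3) gives

$$j_0=\int F\bar v\,d\mu. \tag{12}$$

Both symmetries preserve $F\,d\mu$ and reverse $\bar v$. For $\hat S_b$ this uses the equality of the two averages. The first sentence of Theorem 1 follows.

For the converse we resolve (12) in energy, which lets us avoid the chaotic layer altogether. At large energy put $z=\operatorname{sgn}(p)\sqrt{2H_0}$, so that $p=z\sqrt{1-2U/z^2}$ and $dp=(z/p)\,dz$. Let $Y(z)=\langle\bar v\,z/p\rangle_{x,t}$. Since $\theta-x$ is bounded and $n$ in (11) is arbitrary, $Y$ has, outside a null set of $z$, the asymptotic expansion

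$$Y\sim\Big\langle\Omega(I)\frac zp\Big\rangle=z-\Big\langle u\frac zp\Big\rangle+\Big\langle(\Omega(I)-I)\frac zp\Big\rangle=z+\sum_{n\ge1}C_nz^{-n}. \tag{13}$$

Here $I$ is determined by $I+A+u=p$. The same series holds for both signs of $z$.

**Lemma 2.** *If $C_n\ne0$ for some even $n$, then $(U,E)$ rectifies.*

To see this, note that $Zj_0=\int e^{-\beta H_0}\bar v\,d\mu$ is analytic for $\operatorname{Re}\beta>0$. If its zeros accumulate there, it vanishes identically. Uniqueness of the Laplace transform then gives $Y(z)+Y(-z)=0$ for almost all large $z$, so all even coefficients vanish.

We now compute the first even coefficient. Give $z$, $A$ and $\partial_t$ weight 1, and $U$ weight 2. By (9), $C_n$ has weight $n+1$. By (13) and $\langle u\rangle_x=0$, it is at least quadratic in $U$. For even $n\le8$, the time averages in each term therefore have odd total weight at most 5. Integration by parts shows that the only such expression which contains a derivative of $A$ and does not vanish identically is $\langle AE^2\rangle=-\frac12\langle A^2\dot E\rangle$.

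The terms without derivatives of $A$ are obtained by dropping $\mathcal D$ from (8). They sum to

$$\langle z/p\rangle_x\,\big\langle\Omega_0\big(P(z)+A(t')-A(t)\big)\big\rangle_{t,t'},$$

where $P(z)$ and $\Omega_0(P)$ are the action and mean velocity of the undriven rotation. Both are odd functions. Exchanging $t$ and $t'$, as is done for integrable models in [5], shows that this sum is odd in $z$.

It remains to find the term with $\langle AE^2\rangle$, which is quadratic in $U$. The quantity $\langle uz/p\rangle$ contains only $E$ and its derivatives, so it has no cubic time average of weight 5. The part of $u$ linear in $U$ is

$$-Uf_0+U^{(-1)}f_1-U^{(-2)}f_2+\dots,\qquad f_j=(P^{-1}\mathcal D)^jP^{-1},$$

where $U^{(-j)}$ are the zero-mean primitives. At fixed $I$ we have $\langle f_0f_2\rangle=-2\langle f_1^2\rangle$, and $f_1=-E/P^3$. The part of $\langle u^2\rangle$ that is quadratic in $U$ and has two time derivatives is thus $5\langle(U^{(-1)})^2\rangle\langle E^2(I+A)^{-6}\rangle$. Inserting it in (10) and (13) gives

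$$C_2=C_4=C_6=0,\qquad C_8=105\,\big\langle(U^{(-1)})^2\big\rangle\,\langle AE^2\rangle. \tag{14}$$

With Lemma 2, this proves part (a).

Parts (b) and (c) need the whole series. For $(\epsilon U,\lambda E)$, each $C_n$ is a polynomial in $\epsilon$ and $\lambda$. By Lemma 2, it suffices to show that these polynomials cannot vanish identically for all even $n$. The next lemma shows that the expansion at infinite energy retains information about the resonances at finite velocity.

**Lemma 3.** *Let $U$ have finitely many harmonics, let $E$ be analytic, and let $d\ge2$. Suppose that for every even $n$ the terms of $C_n$ of degree at most $d$ in $\epsilon$ vanish identically. Then $\langle W_m^d\rangle=\langle W_{-m}^d\rangle$ for all integers $m$ and all real $\lambda$.*

For the proof, write $u=\sum_j\epsilon^jg_j(y,I,t)$. Equation (8) becomes

$$(\partial_t+I\partial_y)g_j=-\partial_y\Big[\delta_{j1}\,\mathcal U+\tfrac12\sum_{i=1}^{j-1}g_ig_{j-i}\Big],\qquad\langle g_j\rangle_y=0. \tag{15}$$

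Solve this by Fourier series for nonreal $I$. By induction, $g_j$ is a sum of terms $a\,e^{i(ky-mt)}\prod_i(I-r_i)^{-1}$, each with $2j-1$ factors. The $r_i$ are rationals with bounded denominators. Since the $c_m$ decay exponentially, $\sum|a|e^{b\max|r_i|}<\infty$ for some $b>0$. Expansion in $1/I$ returns the unique formal solution.

Insert these functions in (13) and expand in $\epsilon$ about $I=z-\lambda A(t)$. The coefficient of $\epsilon^d$ is now an actual function $Y^{(d)}(z)$. It is a superposition of products of boundedly many factors $(z-\zeta_i)^{-1}$, where $\zeta_i=0$ or $\zeta_i=r_i+\lambda A(t)$, with the same exponential summability.

For $\operatorname{Im}z>0$, a product of $q$ such factors equals $\int_0^\infty e^{isz}\chi(s)\,ds$, where $\chi$ is a convolution of exponentials. This $\chi$ is entire, and $|\chi(s)|\le|s|^{q-1}e^{|\operatorname{Im}s|\max|\zeta_i|}$. Hence $Y^{(d)}(z)+Y^{(d)}(-z)$ is the transform of a function analytic in a strip around the real axis. Up to nonzero factors, its Taylor coefficients at $s=0$ are the coefficients of the expansion in $1/z$. These vanish by hypothesis, so the function $Y^{(d)}$ is odd.

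Next we find its strongest singularity near an integer $m\ne0$. Count $\epsilon$ as being of order $(I-m)^2$. At $I=m$, the function $g_j$ has a pole of order at most $2j-1$, and only harmonics of $\xi=y-mt$ reach this order. The leading terms therefore obey (15) with $\mathcal U$ replaced by $W_m(\xi)$, which is the equation for the rotating orbits of a pendulum. The corrections $p-z$ and $z/p-1$ are $O(\epsilon)$ and produce only weaker poles.

Before the average over $t$, the leading singularity is thus $\kappa_d[W_m](z-\lambda A-m)^{1-2d}$. The coefficients $\kappa_d$ are generated by the mean velocity of the pendulum, averaged over its initial position:

$$\sum_d\kappa_d[W]\,\eta^{1-2d}=\Big\langle\big\langle[\eta^2+2W(\xi)-2W(\xi')]^{-1/2}\big\rangle_{\xi'}^{-1}\Big\rangle_\xi .$$

The binomial expansion gives

$$\kappa_d[W]=\frac{(-1)^{d-1}(2d-3)!!-(2d-1)!!}{d!}\,\langle W^d\rangle+(\text{a polynomial in lower moments}). \tag{16}$$

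The coefficient of $\langle W^d\rangle$ is nonzero for $d\ge2$.

Take $\lambda$ so small that no other pole lies within $3|\lambda|\max|A|$ of $m$, and let $\zeta\downarrow|\lambda|\max|A|$. Then

$$\Lambda=\langle(\zeta-\lambda A)^{1-2d}+(\zeta+\lambda A)^{1-2d}\rangle\to\infty .$$

Bounding the weaker poles by Hölder's inequality, we get

$$Y^{(d)}(m+\zeta)-Y^{(d)}(m-\zeta)=\kappa_d[W_m]\,\Lambda+O\big(\Lambda^{(2d-2)/(2d-1)}\big).$$

Since $Y^{(d)}$ is odd, the left side is unchanged by $m\to-m$. Hence $\kappa_d[W_m]=\kappa_d[W_{-m}]$ for small $\lambda$, and for all $\lambda$ by analyticity. Equation (16) and induction on $d$ complete the proof.

The second moment is already enough to constrain the drive.

**Lemma 4.** *Let $E$ be analytic. If $|c_m(\lambda)|=|c_{-m}(\lambda)|$ for all $m$ and all real $\lambda$, then $E$ is even or antiperiodic.*

The hypothesis says that $B$ and $-B$ give the same $|c_m|$. Take an interval of small positive $v$ consisting of regular values of $A$ and $-A$. Let $t_i(v)$ be the solutions of $A(t)=v$ in one period, and put $\phi_i=B(t_i)-vt_i$. Then $\phi_i''=-t_i'$, where primes denote $d/dv$. For $\lambda=N/v$ and integer $N\to\infty$, stationary phase gives

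$$2\pi\lambda\,|c_{-N}(\lambda)|^2=\sum_{i,j}|t_i't_j'|^{1/2}\gamma_{ij}\,e^{iN(\phi_i-\phi_j)/v}+o(1), \tag{17}$$

with constants $|\gamma_{ij}|=1$. The corresponding sum for $-B$, whose quantities we mark by a tilde, must have the same total coefficient at each frequency modulo $2\pi$.

If two frequencies agree modulo $2\pi$ for uncountably many $v$, they differ by a constant, by analyticity. Multiplying by $v$ and differentiating twice shows that their functions $t_j'-t_i'$ are identical. Shrink the interval so that any two of these functions, from either sum, are identical or strictly ordered.

The $t_i'$ are distinct, since otherwise $A$ would have a shorter period. Let $x_+>0$ be the largest and $-x_-<0$ the smallest of them. The maximal difference $x_++x_-$ belongs to exactly one term of (17), whose coefficient has modulus $(x_+x_-)^{1/2}$. Outside a countable set of $v$, this term cannot cancel. Comparing the extreme terms of the two sums gives

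$$x_++x_-=\tilde x_++\tilde x_-,\qquad x_+x_-=\tilde x_+\tilde x_- .$$

Thus $x_+$ equals $\tilde x_+$ or $\tilde x_-$, and so $\tilde t_j=t_0\pm t_i$ for some $i,j$ and a constant $t_0$. It follows that $A(t_0\pm t)=-A(t)$ on an interval, hence everywhere. The upper sign makes $E$ antiperiodic and the lower sign makes it even. This proves Lemma 4.

To prove part (b), suppose that all even $C_n$ vanish identically. The terms of order $\epsilon^2$ are diagonal in the harmonics of $U$, by translation invariance. Rescaling $x$ in each harmonic shows that the coefficient of $\epsilon^2\lambda^j$ in $C_n$ is a number depending only on $E$, multiplied by $\sum_{k>0}k^{3+j-n}|U_k|^2>0$. For even $n$, these terms therefore vanish also for $U=\cos x$. Lemma 3 with $d=2$ gives $|c_m|=|c_{-m}|$, and Lemma 4 contradicts the hypothesis of (b).

For part (c), only one case remains: $E$ is antiperiodic and $U$ is not even. We suppose that all even $C_n$ vanish identically and show that $E$ is even.

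For a tuple $\mathbf k=(k_1,\dots,k_d)$ with zero sum, put $U_{\mathbf k}=\prod_jU_{k_j}$ and $\Pi_{\mathbf k}=\prod_jc_{k_jm}(k_j\lambda)$. Antiperiodicity gives $c_{-m}(\lambda)=(-1)^m\overline{c_m(\lambda)}$. Lemma 3 therefore reads

$$\sum_{\mathbf k}\operatorname{Im}U_{\mathbf k}\;\operatorname{Im}\Pi_{\mathbf k}=0\qquad\text{for all }d,\ m,\ \lambda. \tag{18}$$

If every $U_{\mathbf k}$ were real, the map $k\mapsto U_k/\overline{U_k}$ would extend to a character of the group generated by the harmonics of $U$. Then $U$ would be even. So there is a least length $d$ at which some $U_{\mathbf k}$ is not real. Call the tuples of this length with nonreal $U_{\mathbf k}$ *active*.

An active tuple has no proper nonempty part with zero sum, because $U_{\mathbf k}$ would then be a product of two real numbers. In particular, it does not contain both $k$ and $-k$. Also, the numbers $|k_j|$ determine it up to order and overall sign, since the entries on which two choices of signs agree have zero sum.

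We now isolate one active tuple in (18). Let $L$ be the highest harmonic of $B$. Shift time so that $B=b\,e^{-iLt}+B_<$ with $b>0$, where $B_<$ contains all the other Fourier terms. Expanding the exponential in (4) gives, for integers $n\ge0$,

$$c_{Ln}(\lambda)=\frac{(i\lambda b)^n}{n!}R(n,\lambda),\qquad R=\sum_{N\ge0,\;q\in\mathbb Z}(i\lambda)^{N-q}\frac{n!}{(n-q)!}\frac{\langle B_<^Ne^{iLqt}\rangle}{N!\,b^q}. \tag{19}$$

A nonzero term has $-N\le q\le N(1-1/L)$. It also has $N-q$ even, because all harmonics of $B$ are odd. Thus $R=1+\sum_{e\ge1}R_e(n)\lambda^{2e}$, where each $R_e$ is a rational function with no poles at $n\ge0$. Let $\bar R$ be the series with conjugated coefficients. For $m=Ln$ and $2K=\sum|k_j|$ we obtain

$$\Pi_{\mathbf k}=(\lambda b)^{2Kn}\,T_{\mathbf k}(n)\,R_{\mathbf k},\qquad T_{\mathbf k}=\prod_j\frac{|k_j|^{|k_j|n}}{(|k_j|n)!},$$

$$R_{\mathbf k}=\prod_{k_j>0}R(k_jn,k_j\lambda)\prod_{k_j<0}\bar R(|k_j|n,|k_j|\lambda).$$

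Let $K$ be minimal among active tuples. For $n>e$, only tuples with this $K$ contribute to the coefficient of $\lambda^{2Kn+2e}$ in (18). That coefficient is a linear combination of the sequences $T_{\mathbf k}(n)$, with rational functions of $n$ as coefficients.

These sequences are hypergeometric, meaning that the ratio of consecutive terms is rational:

$$\frac{T_{\mathbf k}(n+1)}{T_{\mathbf k}(n)}=\prod_j\prod_{i=1}^{|k_j|}\Big(n+\frac i{|k_j|}\Big)^{-1}.$$

If the quotient of two of them is rational in $n$, their fractions $i/|k_j|$ agree modulo 1, with multiplicities. Removing the largest denominators successively shows that their numbers $|k_j|$ agree. Hypergeometric sequences with pairwise nonrational quotients are linearly independent over the rational functions [12]. Hence $R_{\mathbf k}$ has real coefficients for each active $\mathbf k$ with minimal $K$.

Expand each $R_e$ at $n=0$, and form the series $\vartheta=\operatorname{Im}\log R=\sum\vartheta_{ac}n^a\lambda^c$. Reality of $R_{\mathbf k}$ means

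$$\vartheta_{ac}\sum_j\operatorname{sgn}(k_j)\,|k_j|^{a+c}=0 .$$

The largest $|k_j|$ occurs with only one sign, so the sum is nonzero for large $a+c$. Therefore $\vartheta$ is a polynomial.

For each integer $n\ge0$, the functions $R$ and $\bar R$ are entire of exponential type in $\lambda$, and $R=e^{2i\vartheta}\bar R$. By Hadamard's factorization theorem, $\vartheta$ has degree at most 1 in $\lambda$. It is even in $\lambda$ and vanishes at $\lambda=0$, so $\vartheta=0$.

Replacing $B(t)$ by $B(-t)$ turns $R$ into $\bar R$. We conclude that

$$\langle e^{i\lambda B(t)+iLnt}\rangle=\langle e^{i\lambda B(-t)+iLnt}\rangle$$

for $n\ge0$, and by conjugation for all $n$. The curves $(e^{iLt},B(t))$ and $(e^{iLt},B(-t))$ therefore carry the same measure and have the same image. So for each $t$ there is $q\in\{0,\dots,L-1\}$ with $B(-t)=B(t+2\pi q/L)$. One value of $q$ works for uncountably many $t$, hence for all $t$. Thus $B$ and $E$ are even, and Theorem 1 is proved.

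Let us turn to the weak potential and Theorem 2. We first bound $\Delta=v_s-v$ for all times. With $\ell$ from Lemma 1, put

$$a_{km}=|k|^{\ell+1}|U_kc_m(k\lambda)|,\qquad \rho(v)=\sum_{k,m}\min\Big\{\sqrt{\epsilon a_{km}},\ \frac{\epsilon a_{km}}{|kv-m|}\Big\}. \tag{20}$$

The $a_{km}$ decay faster than any power, because $\mathcal U$ is smooth. For an initial velocity $v_0$, take $\delta=K_0\rho(v_0)$ with a large constant $K_0$, and substitute

$$v=v_0+\delta(w+\partial_y\Sigma),\qquad \Sigma=-\frac\epsilon\delta\sum_{k,m}\frac{U_kc_m(k\lambda)\,e^{i(ky-mt)}}{\delta+i(kv_0-m)}.$$

The equations for $(y,w)$ then have the form required in Lemma 1, with $\Omega=v_0$ and $Q=w\,\partial_y\Sigma+\frac12(\partial_y\Sigma)^2-\Sigma$. Each quantity $\epsilon a_{km}/\max(\delta,|kv_0-m|)$ is at most the corresponding term of (20). So the $y$-derivatives of $\Sigma$ up to order $\ell+1$ are at most $1/K_0$, and Lemma 1 applies for small $\epsilon$. Each term of (20) has $L^2$ norm at most $2(\epsilon a_{km})^{3/4}$. Uniformly in $s$, we obtain

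$$|\Delta|\le5K_0\rho(v),\qquad\|\Delta\|_\infty=O(\epsilon^{1/2}),\qquad\|\Delta\|_{L^2(\mu)}=O(\epsilon^{3/4}). \tag{21}$$

Next we express the current through $\Delta^2$, in the manner of Madey's gain–spread relation [13]. Since $F$ is even in $p$ and $\langle A\rangle=0$, we have $J(s)=\int F\Delta\,d\mu$. Also $F=M(v+\lambda A)(1+O(\epsilon))$. Write

$$M(v+\lambda A)=G(v)+\partial_t\Psi(v,t)=G+\mathcal L\Psi+\epsilon\,\partial_y\mathcal U\,\partial_v\Psi,$$

where $\Psi$ is periodic in $t$ and decays rapidly in $v$. By (21) and the Cauchy–Schwarz inequality, the terms of order $\epsilon$ contribute $O(\epsilon^{7/4})$ to $J$.

Integration by parts and invariance of $\mu$ give

$$\int(\mathcal L\Psi)\Delta\,d\mu=\epsilon\int\Psi(v_{-s},t-s)\,\partial_y\mathcal U\,d\mu .$$

The last integral vanishes if $v_{-s}$ is replaced by $v$. By (21), this contribution is also $O(\epsilon^{7/4})$.

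Finally, let $\mathcal G'=G$. The integral $\int[\mathcal G(v_s)-\mathcal G(v)]\,d\mu$ vanishes, since its $s$-derivative is $-\epsilon\int G\,\partial_y\mathcal U\,d\mu=0$. Expand it to second order in $\Delta$. The remainder is $O(\epsilon^2)$ by (21). Altogether, uniformly in $s$,

$$J(s)=-\tfrac12\int G'(v)\,\Delta^2\,d\mu+O(\epsilon^{7/4}). \tag{22}$$

The integral in (22) concentrates at the resonances. Near $v=r$, put $v=r+\sqrt\epsilon\,\eta$, $\tau=\sqrt\epsilon\,s$, $\sigma=\nu/\sqrt\epsilon$ and $\mathcal E=\eta^2/2+W_r(\xi)$. Keep only the zones $\mathcal Z_r=\{\mathcal E\le\mathcal E_1\}$, with $\mathcal E_1$ large and $r$ in a finite set $\mathcal R$. Outside these zones, (20) gives

$$\epsilon^{-3/4}\|\rho\|_{L^2}\le2\sum_{m/k\notin\mathcal R}a_{km}^{3/4}+2\,\mathcal E_1^{-1/4}\sum_{k,m}a_{km},$$

which can be made arbitrarily small. The omitted part of the sum in (7) is also small, uniformly in $\sigma$. Indeed, energy conservation bounds $|\eta_\tau-\eta|$ for the pendulum by a constant times $\min\{\|W_r\|_\infty^{1/2},\|W_r\|_\infty/|\eta|\}$. It remains to compare the true motion with the pendulum in one fixed zone, where $G'(v)=G'(r)+o(1)$.

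One averaging step shifts $\eta$ by $O(\sqrt\epsilon)$ and gives the time-periodic Hamiltonian $\sqrt\epsilon\,[\mathcal E+O(\sqrt\epsilon)]$. The true orbits therefore converge to pendulum orbits on bounded intervals of $\tau$, uniformly on compact sets.

On rotating orbits, the action $\mathcal J=\langle\sqrt{2(\mathcal E-W_r)}\rangle$ satisfies $\mathcal E''(\mathcal J)>0$. Put $\mathcal J=\mathcal J_0+\kappa w$ with $\kappa$ small and fixed. Lemma 1 applies with $\delta=\sqrt\epsilon\,\kappa\,\mathcal E''(\mathcal J_0)$ and $Q=O(\kappa+\sqrt\epsilon/\kappa^2)$, uniformly on compact sets of rotating orbits. It holds in both directions of time, so it also prevents orbits from entering such sets from lower energies. Consequently, $\max(\mathcal E,\max W_r)$ changes by $o(1)$, uniformly over all times and all initial points in $\mathcal Z_r$.

The zone is therefore invariant up to a set of small measure. Invariance of $\mu$ gives $\int_{\mathcal Z_r}(\eta_\tau^2-\eta^2)=o(1)$, where the integral is over $\xi$, $\eta$ and the initial time. Using $d\xi/d\tau=\eta$, we find

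$$\frac\sigma2\int_0^\infty\! d\tau\,e^{-\sigma\tau}\!\int_{\mathcal Z_r}(\eta_\tau-\eta)^2=\int_{\mathcal Z_r}\eta\Big[\eta-\sigma^2\!\int_0^\infty\! e^{-\sigma\tau}(\xi_\tau-\xi)\,d\tau\Big]+o(1). \tag{23}$$

The same identity holds without error for the pendulum orbit $\xi^0_\tau$. Since $\sigma^2\int_0^\infty\tau e^{-\sigma\tau}d\tau=1$, it suffices to show that $\sup_{\tau>0}|\xi_\tau-\xi_\tau^0|/\tau\to0$ uniformly in the zone.

The mean velocity $\bar\eta$ of the pendulum is a continuous function of the initial point, and it vanishes for $\mathcal E\le\max W_r$. It therefore changes by $o(1)$ along the entire true orbit. Every pendulum orbit obeys $|\xi^0_\tau-\xi-\bar\eta\tau|\le2\pi$. Cut the true orbit into pieces of fixed duration $\Theta$ and compare each piece with a pendulum orbit. This gives

$$|\xi_\tau-\xi-\bar\eta\tau|\le(\tau/\Theta+1)(2\pi+o(1)).$$

Hence $|\xi_\tau-\xi^0_\tau|/\tau\le(6\pi+o(1))/\Theta$ for $\tau\ge\Theta$. For $\tau\le\Theta$ the ratio tends to zero, because the velocities converge. As $\Theta$ is arbitrary, (7) follows for all $\nu>0$. Uniformity extends it to $\nu=0$, and Theorem 2 is proved.

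Equation (7) accounts for an enhancement of the kind reported in [4]. A pendulum orbit with frequency $\varpi$ and velocity harmonics $\hat\eta_n$ contributes $\sum_{n\ne0}|\hat\eta_n|^2n^2\varpi^2/(\sigma^2+n^2\varpi^2)$ to (6). For nonconstant $W$, the function $\Gamma_W$ therefore increases strictly as $\sigma$ decreases, from zero to a finite limit. For $U=\cos x$, scaling gives

$$j(\nu)=-\epsilon^{3/2}\sum_{m:\,c_m\neq0}G'(m)\,|c_m|^{3/2}\,\Gamma_{\cos}\Big(\frac{\nu}{\sqrt{\epsilon|c_m|}}\Big)+o(\epsilon^{3/2}). \tag{24}$$

The leading term does not vanish in general. Let $E$ be analytic and neither even nor antiperiodic, and let $\lambda\ne0$ be small. By Lemma 4 and analyticity in $\lambda$, we have $|c_m|\ne|c_{-m}|$ for some $m$. At $\nu=0$, the sum in (24) is proportional to the integral of $p\,e^{-\beta p^2/2}$ against a measure with mass $|c_m|^{3/2}$ in each interval $|p-m|<\frac12$. This measure is not symmetric, so the sum is nonzero outside a discrete set of $\beta$. Then $j_0$ is of exact order $\epsilon^{3/2}$, while $j(\nu)/j_0\to0$ as $\epsilon\to0$ for every fixed $\nu>0$.

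*Conclusions.* In the weak relaxation limit of (2), $\hat S_a$ and $\hat S_b$ are the only reasons for the current to vanish at all amplitudes and temperatures. We have proved this for all potentials and drives with finitely many harmonics, and for all smooth even potentials with analytic drives. For the biharmonic drive, no amplitude is exceptional. In a weak potential the current is a sum over resonances, each of which grows with decreasing $\nu$ and saturates at $\nu\sim\sqrt\epsilon$.

For analytic drives, one case of the classification is left open: an antiperiodic drive in an asymmetric potential, when one of the two has infinitely many harmonics. The argument also does not locate the isolated temperatures at which the current may vanish.
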